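# A short proof of the Ortoleva–Perelman theorem for the energy-critical NLS in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortoleva and Perelman constructed global solutions of the focusing quintic Schrödinger equation in $\mathbb R^3$ that consist of small radiation and a ground state with scale $t^\nu$ and phase $\alpha_0\log t$. We give a short proof of their full theorem. The approximate solution uses one elliptic corrector and one explicit free wave. The remainder is controlled by four differential inequalities. An algebraic identity for a modified mass replaces the spectral analysis of the zero resonance.

## 1. Introduction

Consider
$$i\psi_t+\Delta\psi+N(\psi)=0,\qquad N(\psi)=|\psi|^4\psi,\qquad x\in\mathbb R^3, \tag{1}$$
and its ground state $W(x)=(1+|x|^2/3)^{-1/2}$.

**Theorem** (Ortoleva–Perelman [OP]). *There are $\beta,C>0$ with the following property. Let $|\nu|+|\alpha_0|\le\beta$ and $\delta>0$, and put $\lambda(t)=t^\nu$, $\alpha(t)=\alpha_0\log t$. Then there are $T>0$ and a radial solution $\psi\in C([T,\infty),\dot H^1\cap\dot H^2)$ of (1) of the form*
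$$\psi(t,x)=e^{i\alpha(t)}\lambda(t)^{1/2}W(\lambda(t)x)+\zeta(t,x),$$
*where, for all $t\ge T$,*
$$\|\zeta(t)\|_{\dot H^1\cap\dot H^2}\le\delta,\qquad \|\zeta(t)\|_\infty\le Ct^{-\frac{1+\nu}2},\qquad \|\langle\lambda(t)x\rangle^{-1}\zeta(t)\|_\infty\le Ct^{-1-\frac32\nu}.$$
*Moreover, there is $\zeta^*$, belonging to $\dot H^s$ for every $s>\frac12-\nu$, such that $\zeta(t)-e^{it\Delta}\zeta^*\to0$ in $\dot H^1\cap\dot H^2$ as $t\to\infty$.*

### Previous work

The only proof I know of is the original one, which builds on [KST, DK, P]. It has two parts.

* An approximate solution is assembled from expansions in three regions, with 27 inner correctors and four self-similar profiles. Its error is $O(\tau^{-17/8})$ in the rescaled time $\tau$.
* The linearized flow, which has a resonance at zero energy, is estimated through Jost solutions, low-energy scattering theory and a distorted Fourier transform.

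Later constructions for (1) concern finite-time blow-up. Schmid [S] follows the method of [OP]. Kim [K] uses modulation, resolvent estimates and the absence of embedded eigenvalues.

### What is new

The statement is that of [OP], with the same smallness restriction on $(\nu,\alpha_0)$. The proof replaces both parts of the original.

1. **A modified mass.** A correction of $\|f\|_2^2$ in the direction $W^3$ is equivalent to $\|f\|_2^2$, and its derivative along the linearized flow does not involve the resonant components of $f$ (Lemma 5). This replaces all of the scattering theory.
2. **A larger admissible error.** We include the error in the Hamiltonian of the remainder and use norms adapted to the length $\sqrt\tau$. An error $O(\tau^{-7/4})$ is then enough. Hence one inner corrector suffices, and the nonlinearity can be ignored away from the bubble.
3. **One outer wave.** Away from the bubble we take $|x|\psi$ to be an exact solution of the free one-dimensional equation, given by a Fourier integral. This one formula covers the self-similar and remote regions and exhibits $\zeta^*$.

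Beyond textbook facts, we quote only the Duyckaerts–Merle description of the linearized energy, stated in Section 2. It is also an input of [OP]. No result of [OP] is used.

Several ideas are borrowed. The corrector is the first one of [OP]. Mixed energy–virial functionals come from Raphaël–Szeftel [RS], and a weighted $L^2$ norm of the remainder appears in [P, S]. The backward compactness argument goes back to Merle [M], and the shooting argument to Côte–Martel–Merle [CMM]. The view that the radiation dictates the scale is taken from Jendrej–Lawrie–Rodriguez [JLR].

## 2. Notation and the quoted result

All functions on $\mathbb R^3$ are radial, and $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Fix a smooth cutoff $\theta$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$.

We take $\beta=\eta^2$, where $\eta\le1/10$ is an absolute constant fixed in Section 5. A frequency cutoff $\kappa\in(0,1]$ is chosen in Section 6 in terms of $\delta$. **Implicit constants are independent of $\eta,\nu,\alpha_0,\kappa$.** Estimates hold for $\tau\ge\tau_0$, where $\tau_0$ may depend on all four parameters. The one exception is the symbol $O(t^{-\infty})$. It denotes a function that decays rapidly together with its derivatives, with constants that may depend on the parameters. Such terms are absorbed by increasing $\tau_0$.

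Set
$$r=|x|,\qquad y=\lambda x,\qquad \rho=|y|,\qquad \tau=\frac{t^{1+2\nu}}{1+2\nu},\qquad z=\frac{\rho}{\sqrt\tau},$$
and write $u^\sharp(t,x)=e^{i\alpha}\lambda^{1/2}u(\tau,y)$. Then $(i\partial_t+\Delta)u^\sharp=\lambda^2(Su)^\sharp$, where
$$S=i\partial_\tau+\Delta-\tau^{-1}D,\qquad D=a-ib\Lambda,\qquad \Lambda=\tfrac12+y\cdot\nabla,\qquad (a,b)=\frac{(\alpha_0,\nu)}{1+2\nu}.$$
Thus $u^\sharp$ solves (1) if and only if $Su+N(u)=0$.

Let $N'(u)f=3|u|^4f+2|u|^2u^2\bar f$ and $L=-\Delta-N'(W)$. For real $f_1,f_2$,
$$L(f_1+if_2)=L_+f_1+iL_-f_2,\qquad L_+=-\Delta-5W^4,\quad L_-=-\Delta-W^4 .$$
By scaling and phase invariance, $L_+\Lambda W=L_-W=0$. Put $Q(f)=\langle Lf,f\rangle$.

**Fact** ([DM, §5]; stated in this form in [K, Lemma 3.1]). *There are $e_0>0$ and nonzero radial Schwartz functions $Y_\pm$ with $-iLY_\pm=\pm e_0Y_\pm$. Put $\ell_\pm(f)=\langle f,LY_\mp\rangle$. If $f\in\dot H^1$ is radial and $\ell_+(f)=\ell_-(f)=0$, then*
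$$Q(f)\gtrsim\inf_{A_1,A_2\in\mathbb R}\|\nabla(f-A_1\Lambda W-iA_2W)\|_2^2 .$$

## 3. The approximate solution

### 3.1. The corrector

Define $c_2$ by $D(\sqrt3/\rho)=2c_2/\rho$, that is, $2c_2=\sqrt3\,(a+ib/2)$.

**Lemma 1.** *There is a smooth radial solution $\chi$ of $\Delta\chi+N'(W)\chi=DW$ that depends linearly on $(a,b)$. There are constants $c_0,c_1=O(\beta)$ such that, for $\rho\ge1$ and each $l\ge2$,*
$$\rho\chi=c_2\rho^2+c_1\rho+c_0\log\rho+\tilde w(\rho),\qquad |\tilde w|+\rho|\tilde w'|+\rho^2|\tilde w^{(l)}|\lesssim\beta .$$

*Proof.* Solve $w''=\rho DW-N'(W)w$ with $w(0)=w'(0)=0$. The solution is smooth and odd, so $\chi=w/\rho$ is smooth on $\mathbb R^3$. Integrating twice gives
$$|\chi(\rho)|\lesssim\beta\rho+\int_0^\rho sW(s)^4|\chi(s)|\,ds,$$
and Gronwall's lemma yields $|w|\lesssim\beta\rho^2$.

For $\rho\ge1$ we have $W^4=9\rho^{-4}+O(\rho^{-6})$ and $\rho DW=2c_2+c\rho^{-2}+O(\beta\rho^{-4})$ with $c=O(\beta)$. Hence $w''=2c_2+O(\beta\rho^{-2})$, and so $w=c_2\rho^2+O(\beta\rho)$. Substituting this back gives
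$$w''=2c_2-c_0\rho^{-2}+O(\beta\rho^{-3})$$
for some $c_0=O(\beta)$. Two integrations give the expansion. Differentiating the equation gives the bounds for $l\ge3$. ∎

Set
$$\Pi=\frac{c_2\rho^2+c_1\rho+c_0\log\sqrt\tau}{\tau},\qquad P=\frac\chi\tau-\frac\Pi\rho .$$
Then
$$\rho P=\tau^{-1}\big(c_0\log z+\tilde w\big)\qquad(\rho\ge1). \tag{2}$$
Thus $\rho(W+\tau^{-1}\chi)$ is close to $\sqrt3+\Pi$ when $z\sim1$. We now find a free wave whose Cauchy data at $\rho=0$ are those of $\sqrt3+\Pi$.

### 3.2. The free wave

Let $p=\nu/2-i\alpha_0$. To a solution of $iv_t+v_{rr}=0$ we associate $V(\tau,\rho)=t^pv(t,r)$. Then $(V/\rho)^\sharp=v/r$, so $S(V/\rho)=0$ for $\rho>0$. Explicitly,
$$iV_\tau+V_{\rho\rho}=\tau^{-1}\big((a+ib/2)V-ib\rho V_\rho\big). \tag{3}$$

**Lemma 2.** *There is a smooth solution of $iv_t+v_{rr}=0$ of the form*
$$v(t,r)=v(t,0)+\int_0^\infty e^{-itk^2}\big(m_0(k)(\cos kr-1)+m_1(k)\sin kr\big)\,dk, \tag{4}$$
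*where $m_j=0$ for $k\ge2\kappa$ and $|(k\partial_k)^lm_j|\lesssim\beta k^{\nu-1}$ for each $l\ge 0$, such that*
$$V(\tau,0)=\sqrt3+\frac{c_0\log\sqrt\tau}{\tau}+O(t^{-\infty}),\qquad V_\rho(\tau,0)=\frac{c_1}\tau+O(t^{-\infty}). \tag{5}$$
*It satisfies*
$$|\partial_\rho^lV|\lesssim\beta\tau^{-l/2}\langle z\rangle^{l+\nu}\quad(l\ge1),\qquad |\partial_\rho^l(V-\sqrt3)|\lesssim\beta\langle z\rangle^{1/5}\quad(0\le l\le3). \tag{6}$$

*Proof. Construction.* Put
$$\varphi_q(k)=\frac{2e^{i\pi q/2}}{\Gamma(q)}\,k^{2q-1}\theta(k/\kappa).$$
For $\operatorname{Re}q>0$ and $\operatorname{Re}s>0$ we have $\int_0^\infty e^{-sk^2}k^{2q-1}dk=\frac12\Gamma(q)s^{-q}$. If the factor $1-\theta(k/\kappa)$ is inserted, integration by parts shows that the integral decays rapidly in $|s|$, uniformly in $\operatorname{Re}s>0$. So do its derivatives in $s$ and $q$. Letting $s\to it$ gives
$$I_q(t):=\int_0^\infty e^{-itk^2}\varphi_q\,dk=t^{-q}+O(t^{-\infty}),$$
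and this relation may be differentiated in $q$.

Since $\operatorname{Re}p$ need not be positive, we define instead
$$I_p(t)=t^{-p}+p\int_t^\infty\big(I_{p+1}(s)-s^{-p-1}\big)\,ds=t^{-p}+O(t^{-\infty}).$$
Because $p\varphi_{p+1}=ik^2\varphi_p$, the identity $I_q'=-i\int k^2e^{-itk^2}\varphi_q\,dk$ also holds for $q=p$. Therefore
$$v_q=I_q(t)+\int_0^\infty e^{-itk^2}\varphi_q\,(\cos kr-1)\,dk$$
is an even solution with trace $I_q$ at $r=0$. For $\operatorname{Re}q>0$,
$$\tilde v_q=\int_0^\infty e^{-itk^2}\varphi_q\,\frac{\sin kr}{k}\,dk$$
is an odd solution with $\partial_r\tilde v_q(t,0)=I_q$.

Conditions (5) read, up to $O(t^{-\infty})$,
$$v(t,0)=\sqrt3\,t^{-p}+(d_0+d_1\log t)\,t^{-p-1-2\nu},\qquad v_r(t,0)=d_2\,t^{-p-1-\nu},$$
with constants $d_j=O(\beta)$. They are satisfied by
$$v=\sqrt3\,v_p+(d_0-d_1\partial_q)v_q\big|_{q=p+1+2\nu}+d_2\tilde v_{p+1+\nu}.$$
This has the form (4). The bounds on $m_j$ hold because $1/\Gamma(p)=O(\beta)$ and $k\le2$.

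*Estimates.* Let $K=t^{-1/2}+r/t\sim t^{-1/2}\langle z\rangle$. Split the integral in (4), differentiated $l$ times in $r$, using $\theta(k/K)$. Since $k\le2$, for any $\sigma\in[0,l]$ the amplitude $k^lm_j$ and its $k\partial_k$-derivatives are $O(\beta k^{\nu+\sigma-1})$.

For $k\ge K$, the phases $tk^2$ and $tk^2\pm kr$ have derivative at least $tk$. Each integration by parts gains a factor $(tk^2)^{-1}\le(K/k)^2$. So the high-frequency part is $O(\beta K^{\nu+\sigma})$.

If $l\ge1$ and $\sigma\ge1/10$, the low-frequency part obeys the same bound by direct integration. Hence
$$|\partial_\rho^lV|=t^{\nu/2-l\nu}|\partial_r^lv|\lesssim\beta\,t^{-l\nu-\sigma/2}\langle z\rangle^{\nu+\sigma}.$$
Taking $\sigma=l$ and $\sigma=1/10$ proves (6) for $l\ge1$, since $|\nu|\le1/100$.

For $l=0$, use $|\cos kr-1|+|\sin kr|\lesssim(kr)^{1/20}$ in the low-frequency part. As $Kr\lesssim\langle z\rangle^2$, we get $|V-V(\tau,0)|\lesssim\beta\langle z\rangle^{\nu+1/10}$. Now apply (5). ∎

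### 3.3. The ansatz and its error

Let $Z=V-\sqrt3-\Pi$, and define
$$\xi=\frac\chi\tau+(1-\theta(\rho))\frac Z\rho-(1-\theta(z))P,\qquad U=W+\xi,\qquad R=SU+N(U). \tag{7}$$
These functions are smooth, and
$$\xi=\frac{V-\sqrt3}\rho+\theta(z)P\qquad\text{for }\rho\ge2. \tag{8}$$

**Proposition 3.** *For $|\gamma|\le3$,*
$$\begin{aligned}|\partial_y^\gamma\xi|+|\tau\xi_\tau|&\lesssim\beta\tau^{-1}\langle\rho\rangle&&(z\le2),\\ |\partial_y^\gamma\xi|+z^{-2}|\tau\xi_\tau|&\lesssim\beta\rho^{-1}z^{1/5}&&(z\ge2).\end{aligned} \tag{9}$$
*The error satisfies*
$$\|R\|_{H^3}+\tau^{-1/2}\|yR\|_2+\tau\|R_\tau\|_2\lesssim\beta\tau^{-7/4}. \tag{10}$$

*Proof.* We use the identities
$$R=S\xi-\tau^{-1}DW+N(U)-N(W),\qquad S\frac{V-\sqrt3}\rho=\frac1\tau D\frac{\sqrt3}\rho=\Delta\frac\Pi\rho\quad(\rho>0). \tag{11}$$

*The region $z\le2$.* Write $u=\mathcal O(w)$ if $|\partial_y^\gamma(\tau\partial_\tau)^ju|\lesssim w$ for each $\gamma$ and $j$. Only finitely many derivatives will be needed. Let $\omega=1+|\log(\langle\rho\rangle/\sqrt\tau)|$, and note that $\log\tau\lesssim\langle\rho\rangle\omega$ and $\langle\rho\rangle^2\omega\lesssim\tau$.

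By (5), $Z$ and $Z_\rho$ are $O(t^{-\infty})$ at $\rho=0$. Evaluating (3) and its $\rho$-derivative at $\rho=0$ gives
$$\begin{aligned}Z_{\rho\rho}(\tau,0)&=\big(-i\partial_\tau+\tau^{-1}(a+ib/2)\big)\big(V(\tau,0)-\sqrt3\big)=O(\beta\tau^{-2}\log\tau),\\ Z_{\rho\rho\rho}(\tau,0)&=\big(-i\partial_\tau+\tau^{-1}(a-ib/2)\big)V_\rho(\tau,0)=O(\beta\tau^{-2}).\end{aligned}$$
For $l\ge4$, (6) gives $\partial_\rho^lZ=\partial_\rho^lV=O(\beta\tau^{-2})$. All these bounds persist under powers of $\tau\partial_\tau$; for the last one, use (3) and (6). Taylor's formula now gives $Z=\mathcal O(\beta\tau^{-2}\rho^4\omega)$ for $\rho\ge1$.

By (2), both $(1-\theta(z))P$ and $\tau\Delta\big((1-\theta(z))P\big)$ are $\mathcal O(\beta\tau^{-3/2})$, and they vanish for $z\le1$. Hence
$$\xi-\tau^{-1}\chi=\mathcal O(\beta\tau^{-2}\langle\rho\rangle^3\omega),\qquad \xi=\mathcal O(\beta\tau^{-1}\langle\rho\rangle). \tag{12}$$
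This proves (9) for $z\le2$. Since $W$ and $\xi$ are $\mathcal O(\langle\rho\rangle^{-1})$, it also gives
$$N(U)-N(W)=\tau^{-1}N'(W)\chi+\mathcal O(\beta\tau^{-2}\langle\rho\rangle^{-1}\omega).$$

We claim that likewise
$$S\xi=\tau^{-1}\Delta\chi+\mathcal O(\beta\tau^{-2}\langle\rho\rangle^{-1}\omega).$$
For $\rho\le2$ this follows from (12). For $\rho\ge2$, (8) and (11) give
$$S\xi=\tau^{-1}\Delta\chi-\Delta\big((1-\theta(z))P\big)+(i\partial_\tau-\tau^{-1}D)\big(\theta(z)P\big).$$
By (2), $P$ and $\rho P_\rho$ are $\mathcal O(\beta\tau^{-1}\rho^{-1}\omega)$, so the claim follows.

By the equation for $\chi$, the terms of order $\tau^{-1}$ in $R$ cancel. Thus $R=\mathcal O(\beta\tau^{-2}\langle\rho\rangle^{-1}\omega)$. Since $\int_0^{2\sqrt\tau}\omega^2d\rho\lesssim\sqrt\tau$, this region contributes to (10) as stated.

*The region $z\ge2$.* Here $\xi=(V-\sqrt3)/\rho$, so (9) follows from (6) and (3). By (11),
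$$R=-\tau^{-1}D\big(W-\sqrt3/\rho\big)+N(U)-N(W).$$
The function $D(W-\sqrt3/\rho)$ and its derivatives are $O(\beta\rho^{-3})$. Together with (9), this gives
$$|\partial_y^\gamma R|\lesssim\beta\tau^{-5/2}z^{-3}\quad(|\gamma|\le3),\qquad|\tau R_\tau|\lesssim\beta\tau^{-5/2}z^{-2}.$$
As $\|z^{-2}\|_{L^2(z\ge2)}\sim\tau^{3/4}$, (10) follows. ∎

We record some direct consequences of (9):
$$|\xi|\lesssim\min\big(\tau^{-1/2},\tau^{-1}\langle\rho\rangle\big),\qquad|U|^3\lesssim\langle\rho\rangle^{-2},\qquad|U_\tau|\lesssim\beta\tau^{-2}\langle\rho\rangle^2, \tag{13}$$
$$\|U\|_{W^{3,\infty}}\lesssim1,\qquad\|N'(U)-N'(W)\|_{W^{3,\infty}}\lesssim\beta\tau^{-1}. \tag{14}$$
The last norm is that of the coefficients of $f$ and $\bar f$ in $(N'(U)-N'(W))f$.

### 3.4. The radiation

Let $m=m_1+im_0$ and
$$\zeta^*(x)=\frac1r\int_0^\infty m(k)\sin kr\,dk .$$
By Plancherel's theorem, for every $s>\frac12-\nu$,
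$$\|\zeta^*\|_{\dot H^s}^2=2\pi^2\int_0^\infty k^{2s}|m|^2dk\lesssim\int_0^{2\kappa}k^{2s+2\nu-2}dk<\infty. \tag{15}$$

**Lemma 4.** *The function $\xi^\sharp$ is continuous in $t$ with values in $\dot H^1\cap\dot H^2$, and $\xi^\sharp(t)-e^{it\Delta}\zeta^*\to0$ in that space.*

*Proof.* If $w(0)=0$, then $\|w/r\|_{\dot H^l}^2=4\pi\|w^{(l)}\|^2_{L^2(0,\infty)}$ for $l=1,2$. By (7),
$$r\xi^\sharp=v-\sqrt3\,t^{-p}+t^{-p}E,\qquad E=\theta(z)\rho P-\theta(\rho)Z .$$
Since $\cos kr=e^{-ikr}+i\sin kr$, we have for $l=1,2$
$$\partial_r^l\big(r\xi^\sharp-re^{it\Delta}\zeta^*\big)=\partial_r^l(t^{-p}E)+\int_0^\infty e^{-i(tk^2+kr)}(-ik)^lm_0(k)\,dk .$$
Both terms are continuous in $t$ with values in $L^2(0,\infty)$, because $k^lm_0\in L^2$.

The function $\partial_\rho^lE$ is $O(\tau^{-1})$ and is supported in $z\le2$. So the first term has norm $O(\lambda^{l-1}\tau^{-3/4})$, which tends to $0$.

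For the second term, Plancherel's theorem and density allow us to replace $k^lm_0$ by a function in $C_c^\infty(0,\infty)$. One integration by parts then bounds the integral by a multiple of $(t+r)^{-1}$, which tends to $0$ in $L^2(0,\infty)$. ∎

## 4. The modified mass

Let $\mu=\int W^6$. Direct computation gives
$$\Lambda W=W^3-\tfrac12W,\qquad\int W^4=4\mu,\qquad\int W^3\Lambda W=-\mu,\qquad\int W^5\Lambda W=0 .$$
Neither $W$ nor $\Lambda W$ is in $L^2$, but the combination $W^3=\Lambda W+\frac12W$ is. Since $L_--L_+=4W^4$, it satisfies
$$L_+W^3=-2W^5,\qquad L_-W^3=4W^4\Lambda W. \tag{16}$$

Decompose $f=f_1+if_2\in\dot H^1$ as
$$f=A_1\Lambda W+iA_2W+g,\qquad A_1=-\frac{\langle f_1,W^3\rangle}\mu,\quad A_2=\frac{\langle f_2,W^3\rangle}{4\mu}, \tag{17}$$
and write $g=g_1+ig_2$. The map $f\mapsto g$ is a bounded projection on $\dot H^1$, with kernel spanned by $\Lambda W$ and $iW$. So $\|\nabla g\|_2^2$ is comparable to the infimum in the Fact, and $Q(f)=Q(g)$.

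We can remove from $f$ an element of norm $O(|\ell_+(f)|+|\ell_-(f)|)$ so that both functionals vanish. Applying the Fact to what remains, and then Young's inequality, gives
$$|Q(f)|\lesssim\|\nabla g\|_2^2\lesssim|Q(f)|+\ell_+(f)^2+\ell_-(f)^2. \tag{18}$$

The energy therefore does not control $A=(A_1,A_2)$. The mass does, but its time derivative involves $A$. The next lemma removes this dependence.

**Lemma 5.** *The quadratic form*
$$M(f)=\|f\|_2^2+\frac{\langle f_1,W^3\rangle^2}\mu-\frac{\langle f_2,W^3\rangle^2}{2\mu}$$
*satisfies $\frac12\|f\|_2^2\le M(f)\le2\|f\|_2^2$. For $f\in H^2$, its derivative in the direction $-iLf$ is*
$$M'(f)[-iLf]=8\int W^4g_1g_2=O(\|\nabla g\|_2^2).$$

*Proof.* The bounds on $M$ follow from Cauchy–Schwarz, since $\|W^3\|_2^2=\mu$. We have $-iLf=L_-f_2-iL_+f_1$. By (16) and (17),
$$\begin{aligned}\tfrac12M'(f)[-iLf]&=\langle(L_--L_+)f_1,f_2\rangle-A_1\langle f_2,L_-W^3\rangle+2A_2\langle f_1,L_+W^3\rangle\\&=4\int W^4\big(f_1f_2-A_1f_2\,\Lambda W-A_2f_1W\big)\\&=4\int W^4g_1g_2 .\end{aligned}$$
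The last step uses $\int W^5\Lambda W=0$. Hardy's inequality bounds the result. ∎

## 5. The a priori estimate

The function $(U+f)^\sharp$ solves (1) if and only if
$$if_\tau=Lf+\tau^{-1}Df-G,\qquad G=R+F,\qquad F=N(U+f)-N(U)-N'(W)f. \tag{19}$$

**Local theory.** In the original variables, $h=f^\sharp$ solves
$$ih_t+\Delta h+N(U^\sharp+h)-N(U^\sharp)+\lambda^2R^\sharp=0. \tag{20}$$
On compact time intervals, (4) and (6) show that $v=O(\langle r\rangle^{1/5})$ and that all its derivatives are bounded. So $U^\sharp$ is bounded and $R^\sharp=O(\langle x\rangle^{-3})$, together with all their derivatives.

The group $e^{it\Delta}$ acts continuously on the algebra $X=\{h\in H^5:xh\in H^4\}$. By the usual contraction argument and tame product estimates, (20) is locally well posed in $X$, and a solution continues as long as its $H^2$ norm stays bounded. Such solutions satisfy $f\in C(X)\cap C^1(H^3)$ and $xh\in C^1(L^2)$, which justifies the computations below.

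With $g$ as in (17), set
$$\mathcal N(\tau)=\tau^{5/4}\|\nabla g\|_2+\tau^{3/4}\|f\|_{H^3}+\tau^{1/4}\|yf\|_2 .$$
Let $Y=LY_+/\|LY_+\|_2^2$, so that $\ell_-(Y)=1$. We write $\ell_\pm$ for $\ell_\pm(f(\tau))$.

**Proposition 6.** *The following holds if $\eta$ is a small enough absolute constant and $\tau_0$ is large. Let $f\in C(X)$ solve (19) on $[\tau_*,\tau_1]\subset[\tau_0,\infty)$, with $f(\tau_1)=\varepsilon\tau_1^{-3/2}Y$ and $\varepsilon\in[-1,1]$. Suppose that on this interval*
$$\mathcal N\le\eta,\qquad|\ell_-|\le\tau^{-3/2}. \tag{21}$$
*Then on the same interval*
$$\mathcal N\le\eta/2,\qquad\|f\|_\infty\lesssim\tau^{-1},\qquad|\ell_-'+e_0\ell_-|\lesssim\tau^{-7/4}.$$

*Proof.* Recall that $\beta=\eta^2$, and take $\tau_0\ge\eta^{-6}$. Each quadratic form used below has size $O(\tau_1^{-3})=O(\eta^3\tau_1^{-5/2})$ at $f(\tau_1)$.

**Step 1: consequences of (21).** On the ball $\rho\le\sqrt\tau$, the function $A_1\Lambda W+iA_2W$ has $L^2$ norm comparable to $\tau^{1/4}|A|$. By Hardy's inequality, $g$ has $L^2$ norm $O(\sqrt\tau\|\nabla g\|_2)$ there. Hence
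$$|A|\lesssim\tau^{-1/4}\|f\|_2+\tau^{1/4}\|\nabla g\|_2\lesssim\eta\tau^{-1}. \tag{22}$$
Also $\|g\|_\infty^2\lesssim\|\nabla g\|_2\|\nabla^2g\|_2\lesssim\eta^2\tau^{-2}$. Therefore
$$\|f\|_\infty+\|\nabla f\|_2\lesssim\eta\tau^{-1}. \tag{23}$$
By (14), (23) and the tame product estimate, $|F|\lesssim\eta\tau^{-1}|f|$ and $\|F\|_{H^3}\lesssim\eta\tau^{-1}\|f\|_{H^3}$. With (10), this gives
$$\|G\|_{H^3}+\tau^{-1/2}\|yG\|_2\lesssim\eta^2\tau^{-7/4}. \tag{24}$$

Let $J=\operatorname{Im}\int\bar f\,y\cdot\nabla f$. By (17),
$$|J|\lesssim\|yf\|_2\|\nabla g\|_2+|A|\int\frac{|f|}\rho .$$
Splitting at $\rho=\sqrt\tau$, the last integral is $O(\tau^{1/4}\|f\|_2+\tau^{-1/4}\|yf\|_2)=O(\eta\tau^{-1/2})$. By (22),
$$|J|\lesssim\eta\big(\tau^{-1/4}\|\nabla g\|_2+\tau^{-3/4}\|f\|_2\big)\lesssim\eta^2\tau^{-3/2}. \tag{25}$$

Finally, pairing $f_\tau$ with the Schwartz functions $LY_\mp$ gives
$$\ell_\pm'=\pm e_0\ell_\pm+O(\tau^{-7/4}).$$
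Integrating the equation for $\ell_+$ backward from $\tau_1$ yields $|\ell_+|\lesssim\tau^{-3/2}$. It remains to improve the bound on $\mathcal N$.

**Step 2: energy.** Define
$$\mathcal H(\tau,f)=\frac12\|\nabla f\|_2^2-\int\Big(\frac{|U+f|^6-|U|^6}6-\operatorname{Re}\big(N(U)\bar f\big)\Big)+\frac{a\|f\|_2^2+bJ}{2\tau}-\langle R,f\rangle .$$
By (14) and (23), the integral equals $\frac12\langle N'(W)f,f\rangle+O(\eta\tau^{-1}\|f\|_2^2)$. With (10) and (25), we obtain
$$\mathcal H=\tfrac12Q(f)+O(\eta^3\tau^{-5/2}). \tag{26}$$

Since $\Lambda+1$ is antisymmetric, the $L^2$ gradient of $\mathcal H$ in $f$ is
$$\mathcal H_f=Lf-G+\tau^{-1}(D-ib)f .$$
So (19) reads $f_\tau=-i\mathcal H_f+b\tau^{-1}f$, and
$$\frac{d\mathcal H}{d\tau}=\partial_\tau\mathcal H+\frac b\tau\langle\mathcal H_f,f\rangle .$$
By (18), (24) and (25),
$$\langle\mathcal H_f,f\rangle=Q(f)-\langle G,f\rangle+\frac{a\|f\|_2^2+bJ}\tau=O(\eta^2\tau^{-5/2}).$$
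The explicit time derivative is
$$\partial_\tau\mathcal H=-\langle N(U+f)-N(U)-N'(U)f,\,U_\tau\rangle-\frac{a\|f\|_2^2+bJ}{2\tau^2}-\langle R_\tau,f\rangle .$$
By (13), its first term is at most a constant times
$$\int(|U|^3+|f|^3)|f|^2|U_\tau|\lesssim\beta\tau^{-2}\big(\|f\|_2^2+\|f\|_\infty^3\|\langle y\rangle f\|_2^2\big)\lesssim\eta^4\tau^{-7/2}.$$
The other two terms are $O(\eta^3\tau^{-7/2})$ by (25) and (10).

Thus $|d\mathcal H/d\tau|\lesssim\eta^3\tau^{-7/2}$. Integrate from $\tau_1$, and use (26), (18) and $|\ell_\pm|\lesssim\tau^{-3/2}$. This gives
$$\|\nabla g\|_2^2\lesssim\eta^3\tau^{-5/2}. \tag{27}$$

**Step 3: mass.** Since $\Lambda(W^3)\in L^2$, integration by parts gives $M'(f)[iDf]=O(\beta\|f\|_2^2)$. By Lemma 5, (24) and (27),
$$\Big|\frac d{d\tau}M(f)\Big|\lesssim\|\nabla g\|_2^2+\beta\tau^{-1}\|f\|_2^2+\|G\|_2\|f\|_2\lesssim\eta^3\tau^{-5/2}.$$
Hence
$$\|f\|_2^2\lesssim\eta^3\tau^{-3/2}. \tag{28}$$

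**Step 4: the $H^3$ norm.** Let $B(f)=Q(iLf)$. Its derivative in the direction $-iLf$ vanishes: with $u=iLf$, it equals $2\langle Lu,-iLu\rangle=0$.

The form $B$ is a sum of integrals of products of two derivatives of $f_1,f_2$, each of order at most three. The coefficients $c(y)$ in these integrals are bounded, and so are $y\cdot\nabla c$. Integration by parts therefore gives $B'(f)[iDf]=O(\beta\|f\|_{H^3}^2)$, and
$$\Big|\frac d{d\tau}B(f)\Big|\lesssim\beta\tau^{-1}\|f\|_{H^3}^2+\|G\|_{H^3}\|f\|_{H^3}\lesssim\eta^3\tau^{-5/2}.$$
Moreover $B(f)=\|\nabla\Delta f\|_2^2+O(\|f\|_{H^3}\|f\|_{H^2})$. By interpolation and (28),
$$\|f\|_{H^3}^2\lesssim|B(f)|+\|f\|_2^2\lesssim\eta^3\tau^{-3/2}. \tag{29}$$

**Step 5: variance.** By (19),
$$\frac d{d\tau}\|yf\|_2^2=4J+\frac{4b}\tau\|yf\|_2^2+2\big\langle\rho^2f,\ i(N'(W)f+G)\big\rangle .$$
Inserting (27) and (28) in (25) gives $|J|\lesssim\eta^{5/2}\tau^{-3/2}$. By Hardy's inequality and (23),
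$$\int\rho^2W^4|f|^2\lesssim\eta^2\tau^{-2}\lesssim\eta^3\tau^{-3/2}.$$
The remaining terms are $O(\eta^3\tau^{-3/2})$ by (21) and (24). Hence
$$\|yf\|_2^2\lesssim\eta^{5/2}\tau^{-1/2}. \tag{30}$$

Together, (27), (29) and (30) give $\mathcal N\le C\eta^{5/4}$ with an absolute constant $C$. We fix $\eta$ so that $C\eta^{1/4}\le\frac12$. ∎

## 6. Proof of the theorem

The constant $\beta=\eta^2$ is now fixed. Given $\delta$, use (15) to choose $\kappa$ with $\|\zeta^*\|_{\dot H^1\cap\dot H^2}\le\delta/2$. Then take $\tau_0$ large.

**Shooting.** Fix $\tau_1>\tau_0$. For $\varepsilon\in[-1,1]$, solve (19) backward from $f(\tau_1)=\varepsilon\tau_1^{-3/2}Y$. Since $\mathcal N(\tau_1)\lesssim\tau_1^{-1/4}$, (21) holds at $\tau_1$. Let $[\tau_*(\varepsilon),\tau_1]$ be the largest subinterval of $[\tau_0,\tau_1]$ ending at $\tau_1$ on which the solution exists and satisfies (21). It is closed by the continuation criterion.

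We claim that $\tau_*(\varepsilon)=\tau_0$ for some $\varepsilon$. Suppose not, and put $d(\tau)=\tau^{3/2}\ell_-$. Proposition 6 improves the first bound in (21), so $|d(\tau_*(\varepsilon))|=1$ for every $\varepsilon$. It also gives
$$d'=-e_0d+O(\tau^{-1/4}).$$
Hence $(d^2)'<0$ at any point of $[\tau_*,\tau_1]$ where $|d|=1$. So, going backward in time, $d$ leaves $[-1,1]$ transversally as soon as it reaches $\pm1$.

By continuous dependence, the two sets $\{\varepsilon:d(\tau_*(\varepsilon))=\pm1\}$ are open in $[-1,1]$. They partition this interval and contain $\pm1$ respectively. This contradicts connectedness and proves the claim.

**Passing to the limit.** Taking $\tau_1=n\to\infty$ gives solutions $f_n$ on $[\tau_0,n]$ that satisfy (21) and (23). The data $f_n(\tau_0)$ are bounded in $H^3$, and $yf_n(\tau_0)$ is bounded in $L^2$. So a subsequence of the data converges in $H^2$.

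The nonlinearity in (20) is Lipschitz on bounded subsets of $H^2$, locally uniformly in time. By Gronwall's lemma, the corresponding $f_n^\sharp$ converge in $H^2$, uniformly on compact time intervals. The limit $f^\sharp$ solves (20), and
$$f\in C([\tau_0,\infty),H^2),\qquad\|f\|_{H^2}\lesssim\tau^{-3/4},\qquad\|f\|_\infty\lesssim\tau^{-1}. \tag{31}$$

**Conclusion.** Put $\psi=(U+f)^\sharp$, so that $\zeta=(\xi+f)^\sharp$. By Lemma 4, $\psi$ is a radial solution of (1) that is continuous in $\dot H^1\cap\dot H^2$. By (31),
$$\|f^\sharp\|_{\dot H^1\cap\dot H^2}\lesssim(1+\lambda)\tau^{-3/4}\to0 .$$
With Lemma 4, this gives $\zeta(t)-e^{it\Delta}\zeta^*\to0$ in $\dot H^1\cap\dot H^2$. In particular, $\|\zeta(t)\|_{\dot H^1\cap\dot H^2}\le\delta$ for $t\ge T$ if $T$ is large. By (15), $\zeta^*\in\dot H^s$ for all $s>\frac12-\nu$.

Finally, (13) and (31) give
$$|\zeta|\lesssim\lambda^{1/2}\tau^{-1/2}\sim t^{-\frac{1+\nu}2},\qquad\langle\lambda x\rangle^{-1}|\zeta|\lesssim\lambda^{1/2}\tau^{-1}\sim t^{-1-\frac32\nu},$$
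with constants independent of $\nu$, $\alpha_0$ and $\delta$. ∎
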